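\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Powers of arbitrary linear forms]{Lefschetz properties for powers of arbitrary linear forms in $\K[x,y,z]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\K[x,y,z]/(L_1^{a_1},\dots,L_r^{a_r})$ be artinian, with $\K$ of characteristic zero, and let $L$ be a general linear form. Almeida and Andrade, and independently Migliore and Nagel, showed that $\times L^2$ has maximal rank on $A$ when the linear forms $L_i$ are general. We remove this hypothesis: for arbitrary linear forms and arbitrary exponents we determine exactly when, and by how much, $\times L^2$ fails to have maximal rank. In particular, maximal rank holds for every choice of exponents if and only if no four of the $L_i$ lie in a pencil. These results come from a formula which decides the question for every power $L^k$, in every degree $j$ such that no exponent satisfies $j-k+2<a_i\le j$. For general forms we also list all the failures of $\times L^4$.
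\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R=\K[x,y,z]$, where $\K$ has characteristic zero. Let $L_1,\dots,L_r$ be pairwise non-proportional linear forms spanning $[R]_1$, let $a_1,\dots,a_r$ be positive integers, and put
\[
A=R/(L_1^{a_1},\dots,L_r^{a_r}).
\]
The Lefschetz question asks whether $\times L^k:[A]_{j-k}\to[A]_j$ has maximal rank for a general linear form $L$. A positive answer for $k=1$ and all $j$ is the \emph{Weak Lefschetz Property} (WLP), and a positive answer for all $k$ and $j$ is the \emph{Strong Lefschetz Property}.

Schenck and Seceleanu \cite{SS} proved that $A$ always has the WLP. For $k=2$ and \emph{general} $L_i$, maximal rank was proved for four forms in \cite{MMN}, for equal exponents in \cite{MM}, and for all exponents by Almeida and Andrade \cite{AA} and by Migliore and Nagel \cite{MN}. The last paper also settles $k=3$ for general forms. For special forms $\times L^2$ can fail to have maximal rank \cite{DIV}. When all the exponents are equal to $j$, the failure in degree $j$ is explained by the unexpected curves of Cook, Harbourne, Migliore and Nagel \cite{CHMN}; see also Dimca \cite{D}.

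We answer the question for $k=2$ with no assumption on the forms or on the exponents. To state the answer, write $[c]_+=\max\{0,c\}$, and call a two-dimensional subspace of $[R]_1$ a \emph{pencil}. For a set $Z$ of $n\ge2$ linear forms with product $f$, let $\mdr(Z)$ be the least degree of the coefficients in a nontrivial relation $g_1f_x+g_2f_y+g_3f_z=0$, and put
\[
\alpha=\min\left\{\mdr(Z),\left\lfloor\frac{n-1}{2}\right\rfloor\right\},\qquad \beta=n-1-\alpha .
\]
This pair is the generic splitting type of the line arrangement $f=0$. To an integer $q\ge1$ we attach
\begin{equation}\label{data}
Z=\{L_i : a_i\le q\},\qquad b=q-\sum_{L_i\in Z}(q-a_i),\qquad \tau=\sum_{L_i\in Z\setminus\Lambda}(q-a_i).
\end{equation}
Here $\Lambda$ is a pencil containing $\beta+1$ forms of $Z$, and we set $\tau=\infty$ if there is no such pencil. There can be several only if $\alpha=\beta$, and then the choice does not affect the statements below. Finally, let
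\[
p=\max\Big\{d\ge0 : \sum_{i=1}^r[d+1-a_i]_+\le d\Big\}.
\]

\begin{thm}\label{square}
Let $L_1,\dots,L_r$ be arbitrary and let $L$ be general.
\begin{itemize}
\item[(a)] Take $q=p+1$ in \eqref{data}. Then $\times L^2$ fails to have maximal rank in some degree if and only if
\[
\alpha<b<\beta\qquad\text{and}\qquad\tau>0 .
\]
In that case it fails only from $[A]_{p-1}$ to $[A]_{p+1}$, with cokernel of dimension $b-\alpha$ and kernel of dimension $\min\{\beta-b,\tau\}$.
\item[(b)] The map $\times L^2$ has maximal rank in all degrees for every choice of $a_1,\dots,a_r$ if and only if no four of the $L_i$ lie in a pencil.
\end{itemize}
\end{thm}

Thus (b) gives the weakest hypothesis on the forms under which the theorem of \cite{AA} is true. We deduce both parts from the following result on all powers of $L$. Its condition on the exponents is vacuous for $k=2$.

\begin{thm}\label{main}
Let $L_1,\dots,L_r$ be arbitrary and let $L$ be general. Let $k\ge2$ and $j\ge k-1$, take $q=j-k+2$ in \eqref{data}, and assume that no exponent satisfies $q<a_i\le j$. Let $\varphi$ be the map $\times L^k:[A]_{j-k}\to[A]_j$. If $|Z|\le1$, then $\varphi$ is injective. If $|Z|\ge2$, put $d_s=(k-1-s)\alpha+s\beta$. Then
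\[
\dim\coker\varphi=\sum_{s=0}^{k-1}[b-d_s]_+ ,
\]
and whenever this number is not zero,
\[
\dim\ker\varphi=\sum_{s=0}^{k-1}\Big([d_s-b]_+-[s\beta-\tau-b]_+\Big).
\]
\end{thm}

For fixed $r$ and $k$, this decides the Lefschetz question in all degrees for every exponent vector outside finitely many hyperplanes. It does not settle the remaining exponents when $k\ge3$, and there the answer can depend on more than the splitting types and the pencils (Remark \ref{limits}). As applications we treat equal large exponents for every $k$ (Corollary \ref{uniform}), and all exponents for $k=4$ and general forms (Corollary \ref{fourth}).

\section{Preliminaries}

Ranks do not change under field extension, so by the Lefschetz principle we may take $\K=\mathbb C$. We agree that $\binom c2=0$ for $c<2$. Let $P_i$ and $P$ be the points of $\PP^2$ whose coordinates are the coefficients of $L_i$ and $L$. We use the same letter for a set of forms and for the corresponding set of points, so forms in a pencil are collinear points. As $P$ is general, a line through $P$ contains at most one $P_i$.

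The passage from forms to points rests on the duality of Emsalem and Iarrobino, which holds in any number of variables.

\begin{thm}[\cite{EI}]\label{duality}
The dimension of $[R/(L_1^{a_1},\dots,L_r^{a_r})]_j$ equals that of the space of forms of degree $j$ vanishing to order at least $[j+1-a_i]_+$ at each $P_i$.
\end{thm}

The next lemma is essentially the theorem of \cite{SS}; the formula for $p$ is taken from \cite{MN}.

\begin{lem}\label{peak}
The map $\times L:[A]_{d-1}\to[A]_d$ is injective for $d\le p$ and surjective for $d>p$. The forms $L_i^{a_i}$ have no syzygies in degrees $d\le p$. In particular, $\times L^k:[A]_{j-k}\to[A]_j$ has maximal rank unless $p<j<p+k$.
\end{lem}

\begin{proof}
Put $\sigma(d)=\sum_i[d+1-a_i]_+$ and $\bar R=R/(L)$. The function $\sigma(d)-d$ is convex and vanishes at $0$, so for $d\ge0$ we have $\sigma(d)\le d$ exactly when $d\le p$. The map $\bigoplus_i[\bar R]_{d-a_i}\to[\bar R]_d$ given by the $L_i^{a_i}$ has a source of dimension $\sigma(d)$. By duality in two variables its rank is $\min\{\sigma(d),d+1\}$. For $d>p$ it is surjective, so $[A/LA]_d=0$. For $d\le p$ it is injective, so an equality $Lg=\sum g_iL_i^{a_i}$ in degree $d$ forces $L$ to divide every $g_i$. This proves that $\times L$ is injective. Taking $g=0$ and using induction on $d$, it also excludes syzygies.
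\end{proof}

Fix $k\ge2$ and $j\ge k-1$, and put $q=j-k+2$ and $m_i=[j+1-a_i]_+$. Let $S$ be the blow-up of $\PP^2$ at the points $P_i$ with $m_i>0$, and let $X$ be the blow-up of $S$ at $P$. Let $H$ be the class of a line, and let $E_i$ and $E_0$ be the exceptional curves over $P_i$ and $P$. Set
\[
D=jH-\sum m_iE_i,\qquad D'=D-(q-1)E_0 .
\]
The cohomology of $D$ is the same on $S$ and on $X$. By Serre duality, $h^2(M)=0$ for any divisor $M$ with $M\cdot H\ge0$. We write $\varphi$ for $\times L^k:[A]_{j-k}\to[A]_j$.

\begin{lem}\label{kernel}
We have $\dim\coker\varphi=h^0(D')$. If $\varphi$ is not surjective, then
\[
\dim\ker\varphi=h^1(D')-\sum_i\binom{q-a_i}{2}-h^1(D).
\]
\end{lem}

\begin{proof}
Theorem \ref{duality} gives $\dim[A]_j=h^0(D)$ and $\dim[A/L^kA]_j=h^0(D')$. If $\varphi$ is not surjective, then $j-k<p$ by Lemma \ref{peak}. Hence there are no syzygies in degree $j-k$, and
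\[
\dim[A]_{j-k}=\binom q2-\sum_i\binom{q-a_i}{2}.
\]
Now use $\dim\ker\varphi=\dim[A]_{j-k}-h^0(D)+h^0(D')$ and $\chi(D')=\chi(D)-\binom q2$.
\end{proof}

We will compute cohomology by adding one curve at a time.

\begin{lem}\label{adding}
Let $M$ be a divisor on a blow-up of $\PP^2$.
\begin{itemize}
\item[(a)] Suppose that $M$ is effective and $h^1(M)=0$. If $G$ is effective, $|G|$ has no fixed component and $h^1(G)=0$, then $h^1(M+G)=0$.
\item[(b)] Let $C$ be a smooth rational curve and $c=(M+C)\cdot C$. Then $\chi(M+C)=\chi(M)+c+1$. If $c<0$, then $h^0(M+C)=h^0(M)$. If $c\ge-1$ and $h^1(M)=0$, then $h^1(M+C)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $\Gamma\in|G|$ having no component in common with a given member of $|M|$. That member defines an injection $\cO_\Gamma(G)\to\cO_\Gamma(M+G)$ whose cokernel has finite support. Since $h^1(G)=h^2(\cO)=0$, we have $h^1(\cO_\Gamma(G))=0$, and therefore $h^1(\cO_\Gamma(M+G))=0$. Conclude by restricting $M+G$ to $\Gamma$.

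(b) Use the sequence $0\to\cO(M)\to\cO(M+C)\to\cO_{\PP^1}(c)\to0$.
\end{proof}

Note that (a) applies to $G=H$ and to $G=H-E_i$.

Let $\Der(Z)$ be the module of derivations $\theta$ of $R$ with $\theta(L_i)\in(L_i)$ for all $L_i\in Z$, graded by the degree of the coefficients. It is the direct sum of $R\theta_E$, where $\theta_E$ is the Euler derivation, and of the derivations that annihilate $f$. Hence $\mdr(Z)$ is the least degree of a homogeneous element of $\Der(Z)\setminus R\theta_E$, and $\mdr(Z')\le\mdr(Z)$ for $Z'\subset Z$. We need three known results on arrangements.

\begin{thm}\label{known}
Let $Z\subset\PP^2$ consist of $n\ge2$ points.
\begin{itemize}
\item[(a)] The number $\alpha$ is the least $t\ge0$ such that $Z$ lies on a curve of degree $t+1$ with multiplicity at least $t$ at a general point.
\item[(b)] If at most $\mu$ points of $Z$ are collinear, then $\mdr(Z)\ge 2n/\mu-2$.
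\item[(c)] If $Z$ is not collinear, then some line contains exactly two or exactly three points of $Z$.
\end{itemize}
\end{thm}

Part (a) combines \cite[Lemma 3.5]{CHMN} with \cite[Proposition 3.2]{AD}; see \cite[Section 3]{D}. Part (b) is a case of a bound of Dimca and Saito, stated in \cite[Theorem 2.1]{DS} and, in this form, in \cite[Theorem 2.1]{D}. Part (c) follows from Hirzebruch's inequality \cite{H}: if no $n-1$ of the points are collinear, there are at least $n$ such lines. The remaining case is obvious.

\section{Main Result}

The earlier results closest to ours are the following.

\begin{itemize}
\item[(1)] When all the exponents equal $p+1$, Theorem \ref{square}(a) amounts to the criterion for unexpected curves of \cite{CHMN}, as reformulated in \cite{D}. Dimca also deduces from Theorem \ref{known}(b) that a reduced set with no four collinear points has no unexpected curve. We use his argument in the proof of Theorem \ref{square}(b).
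\item[(2)] Malara \cite{Ma}, extending the approach of \cite{FV} and \cite{CHMN} to fat points, expresses $h^0(D')$ through a vector bundle on $\PP^1$, and shows that excess multiplicities only twist this bundle. His excess formula, which is close to Lemma \ref{kernel}, contains $h^1(D)$ as a separate term.
\end{itemize}

For special points, the term $h^1(D)$ is the difficulty. We compute it by showing that, in the situation of Theorem \ref{main}, it is accounted for by a single line as soon as $\varphi$ is not surjective. The key is that a linear relation among powers of linear forms excludes derivations of low degree. The division by $L_1$ in the following proof is a standard device for arrangements; compare \cite{ADS} and \cite[Section 7]{T}.

\begin{lem}\label{relation}
Let $Z=\{L_1,\dots,L_n\}$ be a set of forms not contained in a pencil. If $\sum c_iL_i^d=0$ with $d\ge1$ and all $c_i\ne0$, then $\mdr(Z)\ge d$.
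\end{lem}

\begin{proof}
We use induction on $d$. A derivation of degree $0$ in $\Der(Z)$ annihilates all the $L_i$ and is therefore zero. This settles $d=1$, so let $d\ge2$.

The relation says that $\sum c_ig(P_i)=0$ for every form $g$ of degree $d$. Consequently,
\begin{equation}\label{CB}
\text{no curve of degree at most $d$ misses exactly one point of $Z$.}
\end{equation}
In particular, $Z$ is still not collinear after any one point is removed.

By Theorem \ref{known}(c), we may assume that the line $P_1P_2$ contains at most one further point of $Z$. Let $v\ge2$ be the number of lines joining $P_1$ to the other points. Take the $v-1$ of them that miss $P_2$, and add a general line through the further point if there is one. This curve has degree at most $v$ and misses only $P_2$. So $v\ge d+1$ by \eqref{CB}.

Choose coordinates with $L_1=z$. Suppose that
\[
\theta=g_1\partial_x+g_2\partial_y+g_3\partial_z\in\Der(Z)\setminus R\theta_E
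\]
is homogeneous of degree at most $d-1$. Then $z$ divides $g_3$. The lines $L_i=0$ with $i\ge2$ meet the line $z=0$ in $v$ distinct points, and the condition $\theta(L_i)\in(L_i)$ makes $xg_2-yg_1$ vanish at each of them. This form has degree at most $d<v$, so it is divisible by $z$. Hence $(g_1,g_2)\equiv(hx,hy)$ modulo $z$ for some form $h$, and
\[
\theta=h\theta_E+z\theta' .
\]
Here $\theta'\notin R\theta_E$, and $\theta'$ lies in $\Der(Z\setminus\{L_1\})$ because $z$ is prime to the other $L_i$. Thus $\mdr(Z\setminus\{L_1\})\le d-2$.

On the other hand, apply a general linear combination of $\partial_x$ and $\partial_y$ to the given relation. We get $\sum_{i\ge2}c_i'L_i^{d-1}=0$ with all $c_i'\neq0$. By induction $\mdr(Z\setminus\{L_1\})\ge d-1$, a contradiction.
\end{proof}

\begin{prop}\label{vanishing}
Let $Z$ consist of $n\ge2$ points, no $\beta+1$ of them collinear. On the blow-up of $Z$ put $G=(\alpha+1)H-\sum E_i$. Then $G$ is effective, $|G|$ has no fixed component, and $h^1(G)=0$.
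\end{prop}

\begin{proof}
By Theorem \ref{known}(a), $Z$ lies on a curve $\Gamma$ of degree $\alpha+1$ with multiplicity at least $\alpha$ at the general point $P$. Such a curve consists of lines through $P$ and at most one further irreducible curve $C$, which has multiplicity $\deg C-1$ at $P$.

Each of the lines contains at most one point of $Z$. Since $n\ge\max\{2,2\alpha+1\}>\alpha+1$, the curve $C$ does occur. If $C$ were a line, it would contain at least $n-\alpha=\beta+1$ points of $Z$. So $\deg C\ge2$, and $C$ passes through $P$. By B\'ezout's theorem $C$ is smooth away from $P$.

By the minimality of $\alpha$, no line can be removed from $\Gamma$. So each line occurs once, and its point of $Z$ is not on $C$. It follows that $\Gamma$ is smooth at every point of $Z$, and its strict transform belongs to $|G|$. All its components pass through the general point $P$, so none of them is fixed. In particular no $\alpha+2$ points of $Z$ are collinear, since their line would be fixed.

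It remains to show that $Z$ imposes independent conditions in degree $\alpha+1$. Suppose first that $n\le2\alpha+2$, and fix $Q\in Z$. List the other points so that those on a common line through $Q$ are consecutive. Each such run has at most $\alpha$ members. For $1\le t\le\alpha+1$, join the $t$-th point to the $(t+\alpha+1)$-th when both exist, and take a general line through each point left unpaired. These lines, at most $\alpha+1$ in number, cover $Z\setminus\{Q\}$ and miss $Q$, as required.

Suppose now that $n\ge2\alpha+3$. Then $\alpha<\lfloor(n-1)/2\rfloor$, so $\mdr(Z)=\alpha$. If the conditions were dependent, there would be a relation $\sum_{L_i\in Z'}c_iL_i^{\alpha+1}=0$ with $\emptyset\ne Z'\subset Z$ and all $c_i\ne0$. A collinear set with such a relation has at least $\alpha+3$ points, so $Z'$ is not collinear. Lemma \ref{relation} then gives $\alpha+1\le\mdr(Z')\le\mdr(Z)=\alpha$, which is absurd.
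\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, the points with $m_i>0$ are exactly those of $Z$. If $|Z|\le1$, then in degrees at most $j$ the algebra $A$ agrees with $R$ or with some $R/(L_i^{a_i})$, so $\varphi$ is injective. Assume that $n=|Z|\ge2$ and put $e=k-1$. All sums over $i$ below run over $Z$, where $m_i=e+(q-a_i)$.

We begin with the cokernel. On $X$ put
\[
F=H-E_0,\qquad N_i=F-E_i,\qquad T=H-\sum E_i .
\]
Comparing coefficients gives
\begin{equation}\label{decD'}
D'=eT+(b-1)F+\sum(q-a_i)N_i .
\end{equation}
The system $|F|$ defines a morphism $\pi:X\to\PP^1$ whose singular fibres are the curves $E_i+N_i$. Contracting the disjoint $(-1)$-curves $N_i$ gives a $\PP^1$-bundle. As $T\cdot N_i=0$ and $T\cdot F=1$, the sheaf $\cO(T)$ is the pull-back of a line bundle of degree one on its fibres. Therefore $\cV=\pi_*\cO(T)$ has rank two, $\pi_*\cO(eT)=\Sym^e\cV$, and the higher direct images of $\cO(T)$ and $\cO(eT)$ vanish.

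Since $\chi(\cV)=\chi(T)=3-n$, the degree of $\cV$ is $1-n$. The class $T-F$ is not effective, so by Theorem \ref{known}(a) the first twist of $\cV$ with a section is $\cV(\alpha)$. Hence
\[
\cV\cong\cO(-\alpha)\oplus\cO(-\beta),\qquad \Sym^e\cV\cong\bigoplus_{s=0}^e\cO(-d_s).
\]
Adding the curves $N_i$ in \eqref{decD'} one at a time, Lemma \ref{adding}(b) gives
\[
h^0(D')=\sum_{s=0}^e[b-d_s]_+,\qquad \chi(D')=\sum_{s=0}^e(b-d_s)-\sum\binom{q-a_i}{2}.
\]
By Lemma \ref{kernel}, this proves the formula for the cokernel.

Assume from now on that the cokernel is not zero, that is, $b>d_0=e\alpha$. Lemma \ref{kernel} becomes
\[
\dim\ker\varphi=\sum_{s=0}^e[d_s-b]_+-h^1(D),
\]
so we have to prove that
\begin{equation}\label{goal}
h^1(D)=\sum_{s=0}^e[s\beta-\tau-b]_+ .
\end{equation}
We work on $S$. With $G=(\alpha+1)H-\sum E_i$ we have
\begin{equation}\label{decD}
D=eG+(b-1-e\alpha)H+\sum(q-a_i)(H-E_i),
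\end{equation}
and all the coefficients are nonnegative. There are two cases.

\vskip 2mm
\noindent\underline{Case (i)} No line contains $\beta+1$ points of $Z$.

Here $\tau=\infty$, so the right side of \eqref{goal} is zero. By Proposition \ref{vanishing}, Lemma \ref{adding}(a) applies to each of the classes $G$, $H$ and $H-E_i$. Starting from the zero divisor and using \eqref{decD}, we get $h^1(D)=0$.

\vskip 2mm
\noindent\underline{Case (ii)} A line $\Lambda$ contains $\beta+1$ points of $Z$.

It contains no further point of $Z$. Otherwise $\Lambda$ and the lines joining $P$ to the fewer than $\alpha$ points off $\Lambda$ would contradict Theorem \ref{known}(a). Let $C$ be the strict transform of $\Lambda$. Then
\[
C^2=-\beta,\qquad G=C+\sum_{P_i\notin\Lambda}(H-E_i).
\]
By \eqref{decD}, the divisor $M=D-eC$ is a nonnegative combination of $H$ and the classes $H-E_i$. So $h^1(M)=0$ by Lemma \ref{adding}(a). Moreover
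\[
M\cdot C=e\alpha+(b-1-e\alpha)+\tau,\qquad\text{so}\qquad (M+sC)\cdot C=b-1+\tau-s\beta .
\]
The last number decreases with $s$. We apply Lemma \ref{adding}(b) for $s=1,\dots,e$. As long as this number is at least $-1$, we have $h^1(M+sC)=0$. At each later step $h^0$ is unchanged and $h^2=0$, so $h^1$ increases by $s\beta-\tau-b$. The term $s=0$ in \eqref{goal} is zero, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
(a) By Lemma \ref{peak}, only the degree $j=q=p+1$ is in question. In the notation of its proof, $\sigma(p)=p+1-b\le p$ and $\sigma(p+1)=\sigma(p)+n\ge p+2$. Hence
\begin{equation}\label{brange}
1\le b\le n-1,
\end{equation}
and in particular $n\ge2$. Apply Theorem \ref{main} with $k=2$. The cokernel has dimension $[b-\alpha]_++[b-\beta]_+$, which is nonzero exactly when $b>\alpha$. In that case the kernel has dimension
\[
[\beta-b]_+-[\beta-\tau-b]_+=\min\{[\beta-b]_+,\tau\}.
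\]
This proves (a).

(b) Suppose that no four forms lie in a pencil and that $\alpha<b<\beta$. Then $\alpha\le(n-3)/2$, so $\alpha=\mdr(Z)$. Theorem \ref{known}(b) gives $2n/3-2\le(n-3)/2$, that is, $n\le3$. Thus $n=3$, $\alpha=0$ and $\beta=2$. The three points are then collinear, so $\tau=0$, and maximal rank holds by (a).

Conversely, suppose that $L_1,\dots,L_4$ lie in a pencil. Some form, say $L_5$, lies outside it. Take $a_1=\dots=a_4=3$, $a_5=2$, and $a_i=4$ for $i>5$. Then $p=2$, $Z=\{L_1,\dots,L_5\}$ and $b=2$. The set $Z$ is not collinear, and it lies on the union of the lines $P_1P_2$ and $PP_5$. So $(\alpha,\beta)=(1,3)$ and $\tau=1$, and maximal rank fails by (a).
\end{proof}

For equal and large exponents the answer is periodic, whatever the forms and the power of $L$ may be.

\begin{cor}\label{uniform}
Let $L_1,\dots,L_r$ be arbitrary, and let $(\alpha,\beta)$ be the pair attached to the whole set. Let $k\ge2$ and $a_1=\dots=a_r=t>(k-1)(r-1)$. Then $\times L^k:[A]_{j-k}\to[A]_j$ fails to have maximal rank exactly in the degrees
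\[
j=t+k-2+\frac{t-b}{r-1},\quad\text{where}\quad b\equiv t \pmod{r-1}\quad\text{and}\quad (k-1)\alpha<b<(k-1)\beta .
\]
\end{cor}

\begin{proof}
The bound on $t$ gives $p\ge t+k-2$, so the map is injective for $j\le t+k-2$. None of these degrees is listed, because $(k-1)\beta<t$.

For larger $j$ we have $q>t$, and Theorem \ref{main} applies with $Z=\{L_1,\dots,L_r\}$ and $b=t-(r-1)(q-t)$. The forms do not all lie in a pencil, so $\tau>0$ and $s\beta-\tau<d_s$ for all $s$. The cokernel is nonzero exactly when $b>d_0$, and then the kernel is nonzero exactly when $b<d_{k-1}$.
\end{proof}

For example, the nine forms $x,y,z,x\pm y,x\pm z,y\pm z$ have $(\alpha,\beta)=(3,5)$. For $t>8$, the map $\times L^2$ fails to have maximal rank exactly when $t\equiv4\pmod 8$. This continues the known failure for $t=4$ \cite{DIV,CHMN}.

We now return to general forms. For these, Theorem \ref{known}(b) gives $\alpha=\lfloor(n-1)/2\rfloor$. With $k=3$, Theorem \ref{main} yields a failure exactly when $n\ge4$ is even and $b=n-1$. These are the failures found in \cite{MN}. The same tools give the full list for the next power.

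\begin{cor}\label{fourth}
Let $L_1,\dots,L_r,L$ be general, let the exponents be arbitrary, and let $j\ge4$. Put
\[
n=\#\{i:a_i<j\},\qquad \nu=\#\{i:j-1\le a_i\le j\},\qquad u=j+\frac{3n}2-\sum_{a_i<j}(j+1-a_i).
\]
Then $\times L^4:[A]_{j-4}\to[A]_j$ fails to have maximal rank if and only if $n$ is even, $n\ge4$, and $(u,\nu)$ is one of $(0,0)$, $(1,0)$, $(1,1)$, $(1,2)$.
\end{cor}

\begin{proof}
A quadratic Cremona transformation presents $X$ as a blow-up of general points in a new way \cite{N}. Take a class of degree $d$ with multiplicity $d-3$ at $P$, and centre the transformation at $P$ and at two points of multiplicities $m,m'$. These two multiplicities become $3-m'$ and $3-m$, while the degree and the multiplicity at $P$ both change by $3-m-m'$.

Apply this to $D'$, pairing off the $n$ points with $m_i\ge2$. If $n$ is odd, pair the last one with an auxiliary general point of multiplicity $0$. Then remove the fixed exceptional curves that correspond to the negative multiplicities $3-m_i=-(q-a_i)$. We obtain a class $D''$ of some degree $d$, with multiplicity $d-3$ at $P$, with $\nu$ simple points, and with one triple point if $n$ is odd. If $n$ is even, then $d=u$. By Lemmas \ref{kernel} and \ref{adding}(b), the cokernel of $\varphi$ has dimension $h^0(D'')$, and if this is not zero, then
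\[
\dim\ker\varphi=h^1(D'')-h^1(D).
\]

Suppose that $D''$ is effective. General simple points impose independent conditions as long as the system stays nonempty. So if $d\ge3$, Lemma \ref{adding}(a) gives $h^1(D'')=0$. If $d<3$, then $n$ is even, $0\le u\le2$, $\nu<\binom{u+2}2$ and $h^1(D'')=\binom{3-u}2$. Conversely, these conditions make $D''$ effective. Hence $h^0(D'')$ and $h^1(D'')$ are both nonzero exactly when $n$ is even and $(u,\nu)$ is one of the four listed pairs. Assume this. Then $n\neq0$, since otherwise $u=j\ge4$.

If $n=2$, the line through the two points has intersection $u-3$ with $D$. Removing it $3-u$ times, Lemma \ref{adding}(b) gives $h^1(D)\ge\binom{3-u}2$. So $\varphi$ is injective.

If $n\ge4$, we show that $h^1(D)=0$, which finishes the proof. Proposition \ref{vanishing} applies to $G=\frac n2H-\sum_{m_i\ge2}E_i$. Let $\nu_2$ be the number of indices with $m_i=2$. Then
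\[
D=M+2G+\sum_{m_i\ge3}(m_i-3)(H-E_i),\qquad M=\Big(\frac n2+u-\nu_2\Big)H-\sum_{m_i\ne0,2}E_i .
\]
Since $\nu\le2u$, the class $M$ has $n+\nu-2\nu_2\le 2\,M\cdot H$ general simple points. So $M$ is effective and $h^1(M)=0$. Lemma \ref{adding}(a) now gives $h^1(D)=0$.
\end{proof}

\begin{rem}\label{limits}
By Lemma \ref{peak}, Theorem \ref{main} decides the question for $L^k$ in all degrees unless some exponent satisfies $p-k+4\le a_i\le p+k-1$. For $q=p+1$ we have $\sum_{L_t\in Z}a_t=(n-1)(p+1)+b$. By \eqref{brange}, for such an $a_i$ the nonzero linear function $(n-1)a_i-\sum_{L_t\in Z}a_t$ of the exponents is bounded in terms of $r$ and $k$. So the exponent vectors that are not covered lie on finitely many hyperplanes.

No formula in terms of splitting types and pencils can cover all of them. Take $P_1,\dots,P_9$ on a smooth conic and $P_{10}$ general, with $a_1=\dots=a_9=4$ and $a_{10}=3$. A quartic through the nine points contains the conic, so $\dim[A]_4=3=\dim[A]_1$. The conic together with the double line $PP_{10}$ shows that $\times L^3:[A]_1\to[A]_4$ is not surjective. For ten general points it is bijective, because quartics singular at $P$ and $P_{10}$ form a space of dimension $9$. Yet neither configuration has three collinear points, and by Theorem \ref{known}(b) corresponding subsets have the same pair $(\alpha,\beta)$.

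For general forms, computing $\coker\varphi$ for all $k$ and all exponents is the problem addressed by the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, which we neither use nor prove.
\end{rem}

\end{document}
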